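\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\toprob}{\overset{P}{\longrightarrow}}
\newcommand{\tost}{\overset{st}{\longrightarrow}}

\title{A short proof of the limit theorems for\\ fixed-point tuned truncated realized variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

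\begin{document}
\maketitle

\begin{abstract}
The threshold of a truncated realized variation can be selected from the data by a fixed-point iteration. Boniece, Figueroa-L\'opez and Han proved that the resulting estimator of integrated volatility is consistent, that it is efficient when the jump activity index is below one, and that its normalized error diverges when the index is above one. We give a short proof of all three statements, under weaker hypotheses. The proof treats arbitrary random thresholds, so that the iteration enters only through a lower and an upper bound on its limit. The same argument handles time-varying thresholds. There we add a condition relating the threshold rate to the window length, and we show that it cannot be omitted.

\medskip\noindent
\emph{Keywords:} high-frequency data; integrated volatility; random thresholds; semimartingales.
\end{abstract}

\section{Introduction}

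The truncated realized variation (TRV) of \citet{M01,M09} estimates the integrated volatility of a semimartingale by summing the squares of those increments that do not exceed a threshold. For deterministic thresholds its behavior is well understood. With a suitable threshold it is efficient if the activity index $\alpha$ of the jumps is less than one \citep{J08}, whereas for $\alpha\ge1$ a bias caused by the small jumps dominates the error \citep{M11}.

A good threshold depends on the volatility that one is trying to estimate. For this reason \citet{FN13} and \citet{FM19} proposed to update the threshold and the estimate in turn. The threshold then depends on the whole sample, and the summands of TRV are no longer adapted. For jumps of finite activity, \citet{FM19} proved consistency for a family of random thresholds, and \citet{IY21} proved mixed normality for thresholds based on order statistics. The limit theory of the fixed-point iteration, with jumps of infinite activity, is due to \citet*{BFH}, hereafter BFH.

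BFH run a second, ``oracle'' iteration on the increments that contain no jump above a cutoff, which is chosen according to the threshold rate. They show that this iteration truncates nothing, using a maximal inequality for the small jumps and a sharp modulus of continuity for stochastic integrals. They then develop a separate limit theory for the oracle statistic.

The proof given here needs none of these steps. It rests on two observations. First, the three limit statements hold for \emph{any} random thresholds that clear most Brownian increments by a small margin and, for the first two statements, are not too large. Dependence on the sample is harmless, because the thresholds are eliminated by pathwise inequalities before any expectation is taken. Second, the iterated map $\Phi$ is nondecreasing, so the single inequality $\Phi(c)\ge c$ confines to $[c,\infty)$ every orbit that starts there. The only distributional limit theorem we use is the classical one for the realized variance of a continuous process.

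Several ingredients come from earlier work. Comparing TRV with the realized variance of the continuous part, by elementary inequalities and truncated moments, is the usual method for deterministic thresholds; see \citet[Chapter~13]{JP12} and \citet{JR14}. From BFH we take the monotonicity of the iteration, the idea of bounding the initial estimate from below by discarding blocks that contain jumps, and the use of high moments to control window averages.

Section~\ref{s:setting} describes the model and the iteration, and Section~\ref{s:main} states the results. Appendix~\ref{s:proofs} contains their proofs, and Appendix~\ref{s:aux} three elementary lemmas. The proof of the main theorem, Theorem~\ref{t:uniform}, consists of Proposition~\ref{p:random}, Lemmas~\ref{l:basic} and~\ref{l:init}, and a few further lines.

\section{Framework and setting}\label{s:setting}

On a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\bP)$ satisfying the usual conditions, let
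\[
dX_t=b_t\,dt+\sigma_t\,dW_t+\gamma_{t-}\,dL_t+dJ_t .
\]
The process is observed at the times $t_i=ih_n$, $0\le i\le n$, where $h_n=T/n$ and $T$ is fixed. We write $\Delta_i^nX=X_{t_i}-X_{t_{i-1}}$ and $\sigma\!\cdot\!W=\int_0^\cdot\sigma_t\,dW_t$. The quantity to be estimated is $C_T=\int_0^T\sigma_t^2\,dt$.

Given a deterministic rate $r_n>0$ and an initial estimate $\wh C_{n,0}\ge0$, put
\[
\Phi_n(c)=\sum_{i=1}^n(\Delta_i^nX)^2\ind{|\Delta_i^nX|\le\sqrt{r_nc/T}},
\qquad \wh C_{n,j}=\Phi_n(\wh C_{n,j-1}),\quad j\ge1 .
\]
The map $\Phi_n$ is nondecreasing and takes finitely many values. Hence the sequence $(\wh C_{n,j})_{j\ge0}$ is monotone and eventually constant. Its final value is the estimator $\wh C_n$, which satisfies $\wh C_n=\Phi_n(\wh C_n)$.

\begin{assumption}\label{a:model}\hfill
\begin{enumerate}
\item[(i)] The processes $b,\sigma,\gamma$ are adapted and c\`adl\`ag, and $\underline\sigma:=\inf_{t\le T}\sigma_t>0$.
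\item[(ii)] $W$ is a standard Brownian motion, and $L$ is an independent L\'evy process with triplet $(0,0,\nu)$ for the truncation $\ind{|x|\le1}$. As usual, $(W,L)$ is adapted and its increments after time $t$ are independent of $\cF_t$. For some $\alpha\in(0,2)$ and $K_0\in(0,\infty)$, the tail $\bar\nu(\varepsilon)=\nu(\{|x|>\varepsilon\})$ satisfies $\varepsilon^\alpha\bar\nu(\varepsilon)\to K_0$ as $\varepsilon\downarrow0$.
\item[(iii)] $J$ is adapted and equal to the sum of its jumps, whose number $N$ on $[0,T]$ is finite.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. It is implied by Assumption~2.1 of BFH, whose mean-square regularity condition on $\gamma$ we do not need. We write $a_n\ll b_n$ for $a_n/b_n\to0$, and $\tost$ for stable convergence in law. The abbreviation w.h.p.\ means ``with probability tending to one''.

\section{Main results}\label{s:main}

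\subsection{Uniform thresholding}

Let $F:\bR^d\to[0,\infty)$ be such that, for some $K<\infty$ and $\delta_0\in(0,2]$, and all $\mathbf x,\mathbf y$ in the unit ball of the maximum norm,
\begin{equation}\label{e:F}
F(\mathbf x)\le K\|\mathbf x\|^2,\qquad
|F(\mathbf x+\mathbf y)-F(\mathbf x)|\le K\|\mathbf y\|^{\delta_0}\big(\|\mathbf x\|^{2-\delta_0}+\|\mathbf y\|^{2-\delta_0}\big).
\end{equation}
For a process $Y$, set $F_\ell(Y)=F(\Delta_\ell^nY,\dots,\Delta^n_{\ell+d-1}Y)$ if $1\le\ell\le n-d+1$, and $F_\ell(Y)=0$ otherwise. The initial estimate is \emph{of class $\mathcal C$} if, for such an $F$,
\[
\wh C_{n,0}=\sum_\ell F_\ell(X)\qquad\text{and}\qquad \sum_\ell F_\ell(\sigma\!\cdot\!W)\toprob C_T .
\]
Realized variance and bipower variation are examples.

\begin{theorem}\label{t:uniform}
Let $\wh C_{n,0}$ be of class $\mathcal C$, and let $h_n\log(1/h_n)\ll r_n\ll1$.
\begin{enumerate}
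\item[(i)] $\wh C_n\toprob C_T$.
\item[(ii)] If $\alpha\in(0,1)$ and $r_n\ll h_n^{1/(2-\alpha)}$, then
\[
h_n^{-1/2}\big(\wh C_n-C_T\big)\tost\mathcal N\Big(0,\,2\int_0^T\sigma_t^4\,dt\Big).
\]
\item[(iii)] If $\alpha\in[1,2)$ and $\gamma\equiv1$, then $h_n^{-1/2}(\wh C_n-C_T)\toprob+\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:compare}
This contains the main theorem of BFH (Section~3.1 there). In (i) they also require $r_n\ll(h_n\log(1/h_n))^{\alpha/2}$. In (ii) they require $r_n\ll h_n^{(1+\alpha)/2}\log^{\alpha/2}(1/h_n)$, which is stronger than our condition because $(1+\alpha)(2-\alpha)>2$ for $0<\alpha<1$. In (iii) they exclude $\alpha=1$. Finally, their version of \eqref{e:F} has $(\|\mathbf x\|\wedge\|\mathbf y\|)^{\delta_0}$ in place of $\|\mathbf y\|^{\delta_0}$, and so implies ours.
\end{remark}

\subsection{Time-varying thresholds}

BFH also run the iteration separately in a window around each observation. For an even integer $k_n\le n$, let $I(i)=\{i-k_n/2+1,\dots,i+k_n/2\}\cap\{1,\dots,n\}$, and define
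\[
\wh\sigma_n^2(i;B)=\frac1{h_nk_n}\sum_{\ell\in I(i)}(\Delta_\ell^nX)^2\ind{|\Delta_\ell^nX|\le B},
\qquad
s_n(i)=\frac1{h_nk_n}\sum_{\ell\in I(i)}\int_{t_{\ell-1}}^{t_\ell}\sigma_t^2\,dt .
\]
Given a deterministic rate $r_n^*$, iterate the map $c\mapsto\wh\sigma_n^2(i;\sqrt{r_n^*c})$ from an initial value $\wh c_{n,0}(i)$. As before, the iterates reach a fixed point $\wh c_n(i)$. The estimator is
\[
\wh C_n^*=\sum_{i=1}^n(\Delta_i^nX)^2\ind{|\Delta_i^nX|\le B_n^*(i)},\qquad B_n^*(i)=\sqrt{r_n^*\,\wh c_n(i)} .
\]
The initial values are \emph{of class $\mathcal C^{\rm spot}$} if, for some $F$ satisfying \eqref{e:F},
\[
\wh c_{n,0}(i)=\frac1{h_nk_n}\sum_{\ell\in I(i)}F_\ell(X)
\qquad\text{and}\qquad
\max_{i\le n}\Big|\frac1{h_nk_n}\sum_{\ell\in I(i)}F_\ell(\sigma\!\cdot\!W)-s_n(i)\Big|\toprob0 .
\]
(BFH do not repeat the conditions on $F$ when defining this class, but their proof uses them.) If $k_n\gg n^a$ for some $a>0$, then $F(x)=x^2$ is admissible by Lemma~\ref{l:window}. When the window is too short for the rate, this initialization leads to no truncation at all.

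\begin{proposition}\label{p:counter}
If $F(x)=x^2$ and $r_n^*\ge h_nk_n$, then $\wh C_n^*=\sum_{i=1}^n(\Delta_i^nX)^2$.
\end{proposition}

The first two parts of the next theorem therefore carry a condition relating $r_n^*$ to $k_n$.

\begin{theorem}\label{t:local}
Let the initial values be of class $\mathcal C^{\rm spot}$, let $n^a\ll k_n\ll n$ for some $a\in(0,1)$, and let
\[
\liminf_{n\to\infty}\frac{r_n^*}{2h_n\log(1/h_n)}>1 .
\]
\begin{enumerate}
\item[(i)] If $r_n^*\ll h_nk_n$, then $\wh C_n^*\toprob C_T$.
\item[(ii)] If $r_n^*\ll h_nk_n$, $\alpha\in(0,1)$ and $r_n^*\ll h_n^{1/(2-\alpha)}$, then
\[
h_n^{-1/2}\big(\wh C_n^*-C_T\big)\tost\mathcal N\Big(0,\,2\int_0^T\sigma_t^4\,dt\Big).
\]
\item[(iii)] If $\alpha\in[1,2)$ and $\gamma\equiv1$, then $h_n^{-1/2}(\wh C_n^*-C_T)\toprob+\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem in Section~3.2 of BFH has the restrictions listed in Remark~\ref{r:compare}, but not the condition $r_n^*\ll h_nk_n$. Its parts (i) and (ii) are false without some condition of this kind. Indeed, take $\alpha=1/2$, $\gamma\equiv1$, $J=0$, $F(x)=x^2$, $r_n^*=h_n^{0.9}$ and $k_n\sim n^{0.05}$. All of their rate conditions hold, yet Proposition~\ref{p:counter} gives $\wh C_n^*\toprob[X]_T>C_T$. The added condition is automatic when $r_n^*$ is of order $h_n\log(1/h_n)$, which is the order that BFH recommend. We do not settle the borderline regime in which $r_n^*/(h_nk_n)$ is less than one but does not tend to zero.
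\end{remark}

\appendix

\section{Proofs}\label{s:proofs}

We mostly drop the index $n$, which is always taken large, and we let $K$ denote positive constants. Put
\[
x_i=\Delta_i^nX,\qquad w_i=\Delta_i^n(\sigma\!\cdot\!W),\qquad z_i=x_i-w_i,\qquad m=\max_{i\le n}|w_i| .
\]
We use the scales $u=\sqrt{h\log(1/h)}$ and $\rho=\sqrt h\,\log^{1/4}(1/h)$, which satisfy $\sqrt h\ll\rho\ll u$. Lemma~\ref{l:basic} provides the standard bounds
\begin{equation}\label{e:basic}
m=O_P(u),\qquad \sum_{i}z_i^2\wedge\varepsilon^2=O_P(\varepsilon^{2-\alpha})\quad\text{for deterministic }\varepsilon=\varepsilon_n\in[\sqrt h,1].
\end{equation}
For $0<\varepsilon\le1$ and $p>\alpha$, Assumption~\ref{a:model} gives
\begin{equation}\label{e:nu}
\bar\nu(\varepsilon)\le K\varepsilon^{-\alpha},\qquad
\int(|x|\wedge\varepsilon)^p\,\nu(dx)=\int_0^\varepsilon pt^{p-1}\bar\nu(t)\,dt\le K\varepsilon^{p-\alpha}.
\end{equation}
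When proving a bound in probability on the increments, we may assume that $b,\sigma,\gamma$ are bounded. Indeed, clipping them at $\pm K$ leaves all increments unchanged on an event, not depending on $n$, whose probability tends to one as $K\to\infty$. We call this \emph{localizing}.

Two classical facts about realized variance are used. The first is that $\RV:=\sum_ix_i^2\toprob[X]_T$, so that $\RV=O_P(1)$. The second is the continuous case of \citet[Theorem~5.4.2]{JP12}: for any adapted c\`adl\`ag process $\beta$,
\begin{equation}\label{e:clt}
h^{-1/2}\Big(\sum_iy_i^2-C_T\Big)\tost\mathcal N\Big(0,\,2\int_0^T\sigma_t^4\,dt\Big),
\qquad\text{where }y_i=w_i+\int_{t_{i-1}}^{t_i}\beta_t\,dt .
\end{equation}
Note that $\max_i|y_i-w_i|=O_P(h)$, and hence $\max_i|y_i|=O_P(u)$.

Both theorems follow from the next result, in which the thresholds may depend on the sample in any way.

\begin{proposition}\label{p:random}
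For each $n$, let $B_1,\dots,B_n$ be nonnegative random variables, and put $V_n=\sum_ix_i^2\ind{|x_i|\le B_i}$. Suppose that
\begin{equation}\label{e:margin}
u^2\,\#\cA=o_P(\sqrt h),\qquad\text{where }\cA=\{i:B_i<|w_i|+2\rho\}.
\end{equation}
\begin{enumerate}
\item[(i)] If $\max_iB_i=O_P(\varepsilon)$ for a deterministic $\varepsilon=\varepsilon_n\to0$, then $V_n\toprob C_T$.
\item[(ii)] If moreover $\alpha<1$ and $\varepsilon^{2-\alpha}\ll\sqrt h$, then $h^{-1/2}(V_n-C_T)$ has the stable limit in \eqref{e:clt}.
\item[(iii)] If $\alpha\ge1$ and $\gamma\equiv1$, then $h^{-1/2}(V_n-C_T)\toprob+\infty$. No upper bound on the $B_i$ is needed.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii) we may replace $\varepsilon$ by $\varepsilon\vee u$. Let $D=\{i:|x_i|>B_i\}$ be the set of discarded increments. If $i\in D\setminus\cA$, then $|z_i|>\rho$, and by \eqref{e:basic} there are $O_P(\rho^{-\alpha})$ such indices. Thus $\sum_{i\in D}y_i^2=o_P(\sqrt h)+O_P(u^2\rho^{-\alpha})$ for any choice of $\beta$, and so
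\begin{equation}\label{e:compare}
V_n-\sum_iy_i^2=\sum_{i\notin D}(x_i^2-y_i^2)+o_P(\sqrt h)+O_P\big(h^{1-\alpha/2}\log(1/h)\big).
\end{equation}
The last term is $o_P(1)$, and it is $o_P(\sqrt h)$ if $\alpha<1$. Uniformly in $i\notin D$ we have $|x_i|+|y_i|=O_P(\varepsilon)$, and therefore
\begin{equation}\label{e:kept}
|x_i-y_i|\le O_P(1)\,\big(|x_i-y_i|\wedge\varepsilon\big).
\end{equation}

(i) Take $\beta=0$. By \eqref{e:kept} and \eqref{e:basic}, $\sum_{i\notin D}z_i^2=o_P(1)$. Since $\sum_iw_i^2\toprob C_T$, the Cauchy--Schwarz inequality gives $\sum_{i\notin D}(x_i^2-w_i^2)=\sum_{i\notin D}(z_i^2+2w_iz_i)=o_P(1)$. Now apply \eqref{e:compare}.

(ii) The jumps of $L$ are summable. Take $\beta=b-\gamma\int_{|x|\le1}x\,\nu(dx)$, so that $x_i-y_i$ is the sum of the jumps $\gamma_{t-}\Delta L_t+\Delta J_t$ over $(t_{i-1},t_i]$. By \eqref{e:kept} and the subadditivity of $x\mapsto|x|\wedge\varepsilon$,
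\[
\sum_{i\notin D}|x_i^2-y_i^2|\le O_P(\varepsilon)\sum_i|x_i-y_i|\wedge\varepsilon
\le O_P(\varepsilon)\Big(N\varepsilon+\sum_{t\le T}|\Delta L_t|\wedge\varepsilon\Big).
\]
By \eqref{e:nu}, the last sum has mean at most $K\varepsilon^{1-\alpha}$. The right side is thus $O_P(\varepsilon^{2-\alpha})=o_P(\sqrt h)$, and the claim follows from \eqref{e:compare} and \eqref{e:clt}.

(iii) Take $\beta=b$. Put $\lambda_i=\Delta_i^nL$, $\bar\lambda_i=\lambda_i\ind{|\lambda_i|\le\rho}$ and $S=\sum_i\bar\lambda_i^2$. W.h.p.\ $\max_i|y_i-w_i|\le\rho$, and then $x_i=y_i+\lambda_i$ is retained whenever $|\lambda_i|\le\rho$, $i\notin\cA$ and $\Delta_i^nJ=0$. Consequently, w.h.p.,
\begin{align}
V_n&\ge\sum_i(y_i+\lambda_i)^2\ind{|\lambda_i|\le\rho}-(m+2\rho)^2(\#\cA+N)\notag\\
&=\sum_iy_i^2+S+2\sum_iy_i\bar\lambda_i-\sum_iy_i^2\ind{|\lambda_i|>\rho}-o_P(\sqrt h).\label{e:lower}
\end{align}
By Lemma~\ref{l:basic}, $\bE S\le K\rho^{2-\alpha}$, and the number of $i$ with $\rho/6\le|\lambda_i|\le\rho$ is binomial with mean at least $\rho^{-\alpha}/K\to\infty$. This number exceeds half its mean w.h.p., so $S\ge\rho^{2-\alpha}/K$ w.h.p.

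To bound the last two sums in \eqref{e:lower}, localize. For $s<t$, the increment $W_t-W_s$, the $\sigma$-field $\cF_s$ and the increments of $L$ after time $s$ are mutually independent. Hence $W$ remains a Brownian motion when the whole path of $L$ is added to $\cF_0$. The integral $\sigma\!\cdot\!W$, being a limit of Riemann sums, is unchanged. Given $L$, the $w_i$ are therefore martingale differences with variances at most $Kh$. Since also $|y_i-w_i|\le Kh$, orthogonality and the Cauchy--Schwarz inequality yield
\[
\bE\Big(\sum_iy_i\bar\lambda_i\Big)^2\le Kh\,\bE S=o(h),\qquad
\bE\sum_iy_i^2\ind{|\lambda_i|>\rho}\le K\,\bP(|L_h|>\rho)\le Kh\rho^{-\alpha},
\]
where the final step uses Lemma~\ref{l:basic}. With \eqref{e:clt}, we obtain w.h.p.
\[
V_n-C_T\ge\rho^{2-\alpha}/K-O_P(h\rho^{-\alpha})-O_P(\sqrt h).
\]
This proves (iii), because $h\ll\rho^2$ and $\rho^{2-\alpha}\ge\rho\gg\sqrt h$.
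\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Let $c=C_T/2>0$. Since $r_n\gg u^2$ and $m=O_P(u)$, w.h.p.\ $\sqrt{r_nc/T}\ge m+2\rho$. Thus $\cA$ is empty w.h.p.\ for any thresholds that are at least $\sqrt{r_nc/T}$. In particular, Proposition~\ref{p:random}(i) gives $\Phi_n(c)\toprob C_T$, so that $\Phi_n(c)\ge c$ w.h.p. By Lemma~\ref{l:init}, also $\wh C_{n,0}\ge c$ w.h.p. As $\Phi_n$ is nondecreasing, all iterates then stay in $[c,\infty)$. Hence, w.h.p.,
\[
c\le\wh C_n=\Phi_n(\wh C_n)\le\RV .
\]
Proposition~\ref{p:random} therefore applies with $B_i=(r_n\wh C_n/T)^{1/2}$ and $\varepsilon=\sqrt{r_n}$. For these thresholds $V_n=\wh C_n$, and the three assertions follow.
\end{proof}

The rest of this appendix concerns time-varying thresholds only.

\begin{proof}[Proof of Proposition~\ref{p:counter}]
If $c\ge x_i^2/(hk)$, then $\sqrt{r^*c}\ge|x_i|$. Since $i\in I(i)$, this gives $\wh\sigma_n^2(i;\sqrt{r^*c})\ge x_i^2/(hk)$. The initial value is at least $x_i^2/(hk)$, hence so is every iterate. Thus $B_n^*(i)\ge|x_i|$ for every $i$.
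\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
We check the hypotheses of Proposition~\ref{p:random} for $B_i=B_n^*(i)$. The notation $\kappa,v,\cZ,\Lambda$ is that of Appendix~\ref{s:aux}. Fix $\theta>1$ such that $r^*\ge2\theta^5u^2$ for large $n$. Every window contains at least $k/2$ indices, so $s_n(i)\ge\underline\sigma^2/2$.

\emph{Step 1: a lower bound on the thresholds.} For every $\ell$,
\[
x_\ell^2\ind{|x_\ell|\le\rho}\ge w_\ell^2-4w_\ell^4/\rho^2-2mv-m^2\ind{\ell\in\cZ}.
\]
Indeed, the right side is nonpositive if $|w_\ell|>\rho/2$ or $\ell\in\cZ$. Otherwise $|x_\ell|\le\rho/2+v\le\rho$ and $x_\ell^2\ge w_\ell^2-2mv$. Sum this inequality, and also \eqref{e:Flower}, over $\ell\in I(i)$. We have $h/\rho^2\to0$ and $mv=o_P(h)$, and Lemma~\ref{l:window} gives $m^2(\Lambda+d)/(hk)=o_P(1)$. By the same lemma and the definition of $\mathcal C^{\rm spot}$, it follows that, uniformly in $i$,
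\[
\wh\sigma_n^2(i;\rho)\ge s_n(i)-o_P(1),\qquad \wh c_{n,0}(i)\ge s_n(i)-o_P(1).
\]
Put $c_i=s_n(i)/\theta$, so that $\sqrt{r^*c_i}\ge\underline\sigma u\ge\rho$ eventually. W.h.p., for all $i$, we then have $\wh c_{n,0}(i)\ge c_i$ and $\wh\sigma_n^2(i;\sqrt{r^*c_i})\ge c_i$. By monotonicity, w.h.p.,
\begin{equation}\label{e:Blower}
B_i^2\ge r^*c_i\ge2\theta^4u^2s_n(i)\qquad\text{for all }i .
\end{equation}

\emph{Step 2: condition \eqref{e:margin}.} Near a jump of $\sigma$ or an end of the sample, $s_n(i)$ may be only half of the spot variance. This turns out to be enough. As $\log\sigma$ is c\`adl\`ag, $[0,T)$ has a finite random partition into intervals $[\tau,\tau')$ on each of which $\sup\sigma^2\le\theta\inf\sigma^2$. Call $i$ \emph{regular} if $[t_{i-1},t_i)$ lies in one of them; all but $O_P(1)$ indices are regular. For large $n$ each interval of the partition is longer than $hk$. The interval containing a regular $[t_{i-1},t_i)$ then contains one of the half-windows $[t_i-hk/2,t_i)$ and $[t_i,t_i+hk/2)$, so that $s_n(i)\ge\sigma_{t_{i-1}}^2/(2\theta)$. By \eqref{e:Blower}, w.h.p.\ all regular $i$ satisfy
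\[
B_i\ge\theta^{3/2}\sigma_{t_{i-1}}u,\qquad q_i:=\int_{t_{i-1}}^{t_i}\sigma_t^2\,dt\le\theta h\sigma_{t_{i-1}}^2 .
\]
Since $2\rho\le(\theta^{3/2}-\theta)\underline\sigma u$ eventually, a regular $i\in\cA$ must then have $|w_i|>\theta\sigma_{t_{i-1}}u$. Applying \eqref{e:exp} to $\int_{t_{i-1}}^\cdot(\sigma_t/\sigma_{t_{i-1}})\,dW_t$ gives
\[
\bP\big(|w_i|>\theta\sigma_{t_{i-1}}u,\ q_i\le\theta h\sigma_{t_{i-1}}^2\big)\le2h^{\theta/2}.
\]
Hence $u^2\#\cA=O_P(u^2+h^{\theta/2}\log(1/h))=o_P(\sqrt h)$. This proves \eqref{e:margin}, and with it (iii).

\emph{Step 3: upper bounds on the thresholds.} The fixed-point equation reads $B_i^2=r^*\wh\sigma_n^2(i;B_i)$. It gives $B_i^2\le r^*\RV/(hk)$, so (i) follows with $\varepsilon^2=r^*/(hk)$. For (ii), bound each retained $x_\ell^2$ by $2w_\ell^2+2v^2$ if $\ell\notin\cZ$, and by $B_i^2$ if $\ell\in\cZ$. By Lemma~\ref{l:window}, uniformly in $i$,
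\[
B_i^2\le O_P(r^*)+\frac{r^*\Lambda}{hk}\,B_i^2,\qquad
\frac{r^*\Lambda}{hk}=O_P\Big(\frac{r^*}{hk}+r^*u^{-\alpha-3\kappa}\Big)=o_P(1),
\]
because $r^*\ll\sqrt h\le u$ and $\alpha+3\kappa<1$. Thus $\max_iB_i^2=O_P(r^*)$, and (ii) follows with $\varepsilon^2=r^*$.
\end{proof}

\section{Auxiliary results}\label{s:aux}

Write $\bE_{i-1}$ for conditional expectation given $\cF_{t_{i-1}}$. We use the exponential inequality for a continuous local martingale $M$ starting from zero \citep[Chapter~IV, \S3]{RY99}:
\begin{equation}\label{e:exp}
\bP\big(|M_t|\ge x,\ \langle M\rangle_t\le q\big)\le2e^{-x^2/(2q)},\qquad x,q>0 .
\end{equation}

\begin{lemma}\label{l:basic}
The bounds \eqref{e:basic} hold. Moreover, for large $n$,
\[
\bE\big(L_h^2\wedge\rho^2\big)\le Kh\rho^{2-\alpha},\qquad \bP\big(\rho/6\le|L_h|\le\rho\big)\ge h\rho^{-\alpha}/K .
\]
\end{lemma}

\begin{proof}
Localize. If $\sigma\le K$, then \eqref{e:exp} gives $\bP(m\ge2Ku)\le2nh^2\to0$.

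The process $J$ changes the sum in \eqref{e:basic} by at most $N\varepsilon^2$, so assume $J=0$. Let $L^\varepsilon$ be $L$ with its jumps of modulus greater than $\varepsilon$ removed. By \eqref{e:nu}, $L^\varepsilon$ is a martingale with variance at most $K\varepsilon^{2-\alpha}$ per unit time, plus a drift of rate $-\int_{\varepsilon<|x|\le1}x\,\nu(dx)$. By the Cauchy--Schwarz inequality, the square of this rate is at most $K\bar\nu(\varepsilon)$. Since $h\le\varepsilon^2\le1$,
\begin{equation}\label{e:small}
\bE_{i-1}\Big(\int_{t_{i-1}}^{t_i}\big(b_t\,dt+\gamma_{t-}\,dL_t^\varepsilon\big)\Big)^2
\le K\big(h\varepsilon^{2-\alpha}+h^2\varepsilon^{-\alpha}\big)\le Kh\varepsilon^{2-\alpha}.
\end{equation}
This integral equals $z_i$ unless a removed jump falls in $(t_{i-1},t_i]$, which has conditional probability at most $h\bar\nu(\varepsilon)$. Therefore
\begin{equation}\label{e:onestep}
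\bE_{i-1}\big(z_i^2\wedge\varepsilon^2\big)\le Kh\varepsilon^{2-\alpha}.
\end{equation}
Summing over $i$ gives \eqref{e:basic}. The case $b=0$, $\gamma=1$ gives the first bound on $L_h$.

For the second, take $\varepsilon=\rho/3$. The event that exactly one jump is removed from $(0,h]$, and that its modulus is at most $2\varepsilon$, has probability
\[
h\big(\bar\nu(\varepsilon)-\bar\nu(2\varepsilon)\big)e^{-h\bar\nu(\varepsilon)}\sim K_0(1-2^{-\alpha})h\varepsilon^{-\alpha}.
\]
It is independent of the event $\{|L_h^\varepsilon|\le\varepsilon/2\}$, whose probability tends to one by \eqref{e:small}. On their intersection, $\varepsilon/2\le|L_h|\le5\varepsilon/2$.
\end{proof}

Fix $\kappa>0$ so small that $\alpha+3\kappa<2$, and that $\alpha+3\kappa<1$ in case $\alpha<1$. Put
\[
v=u^{1+\kappa}\ll\sqrt h,\qquad \cZ=\{\ell\le n:|z_\ell|>v\}.
\]

\begin{lemma}\label{l:init}
Let $F$ satisfy \eqref{e:F}. Then w.h.p., uniformly in $\ell$,
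\begin{equation}\label{e:Flower}
F_\ell(X)\ge F_\ell(\sigma\!\cdot\!W)-o_P(h)-Km^2\sum_{j=0}^{d-1}\ind{\ell+j\in\cZ}.
\end{equation}
If $\wh C_{n,0}$ is of class $\mathcal C$, then $\wh C_{n,0}\ge C_T-o_P(1)$.
\end{lemma}

\begin{proof}
W.h.p.\ $m\le1$. If one of $\ell,\dots,\ell+d-1$ lies in $\cZ$, use $F_\ell(X)\ge0$ and $F_\ell(\sigma\!\cdot\!W)\le Km^2$. Otherwise \eqref{e:F} gives
\[
|F_\ell(X)-F_\ell(\sigma\!\cdot\!W)|\le Kv^{\delta_0}\big(m^{2-\delta_0}+v^{2-\delta_0}\big)=O_P(u^{2+\kappa\delta_0})=o_P(h).
\]
For the last claim, sum \eqref{e:Flower} over $\ell$. By \eqref{e:basic},
\[
m^2\,\#\cZ\le m^2v^{-2}\sum_\ell z_\ell^2\wedge u^2=O_P(u^{2-\alpha-2\kappa})=o_P(1).\qedhere
\]
\end{proof}

The last lemma is needed only for time-varying thresholds.

\begin{lemma}\label{l:window}
Let $k\gg n^a$ for some $a>0$, and put $\Lambda=\max_i\#(\cZ\cap I(i))$. Then
\[
\max_i\Big|\frac1{hk}\sum_{\ell\in I(i)}w_\ell^2-s_n(i)\Big|=o_P(1),\qquad
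\max_i\frac1{hk}\sum_{\ell\in I(i)}w_\ell^4=O_P(h),
\]
and $\Lambda=O_P(1+hku^{-\alpha-3\kappa})$.
\end{lemma}

\begin{proof}
Localize. Let $\xi_\ell$ be either $h^{-1}\big(w_\ell^2-\int_{t_{\ell-1}}^{t_\ell}\sigma_t^2\,dt\big)$ or $h^{-2}(w_\ell^4-\bE_{\ell-1}w_\ell^4)$. These are martingale differences whose moments of each order are bounded uniformly in $\ell$ and $n$. For $p>2/a$ with $p\ge2$, Burkholder's inequality gives
\[
\bE\max_i\Big|\frac1k\sum_{\ell\in I(i)}\xi_\ell\Big|^p\le Knk^{-p/2}\to0 .
\]
As $\bE_{\ell-1}w_\ell^4\le Kh^2$, the first two claims follow.

The process $J$ changes $\Lambda$ by at most $N$, so assume $J=0$. By \eqref{e:onestep} with $\varepsilon=u$, the probability that $\ell\in\cZ$, given $\cF_{t_{\ell-1}}$, is at most $\pi:=Khu^{-\alpha-2\kappa}$. Fix an integer $j_0>2/\kappa$, and let $j=j_0+\lceil hku^{-\alpha-3\kappa}\rceil$. A union bound over the windows and their $j$-element subsets gives, for large $n$,
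\[
\bP(\Lambda\ge j)\le n\binom kj\pi^j\le n\Big(\frac{ek\pi}{j}\Big)^j\le n(Ku^\kappa)^{j_0}\to0 .\qedhere
\]
\end{proof}

\end{document}
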